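\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[A short proof of the improved Furstenberg bound]{A short proof of the improved dimension bound for Furstenberg sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

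\begin{document}

\begin{abstract}
Let $1/2<s<1$. In 2016, Orponen showed that planar Furstenberg $s$-sets have packing dimension at least $2s+\epsilon(s)$, and obtained a similar gain over Kaufman's exceptional set estimate for projections. We give a short proof of both results and of the incidence theorem behind them. The proof also yields the Hausdorff dimension bound $2s+\epsilon(s)$, due to Orponen and Shmerkin.

There is no induction on scales, and no sum-product or projection theorem is assumed. The only results quoted are the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the two main results of Orponen \cite{Or}. The first concerns Furstenberg sets, and the second orthogonal projections.

\subsection{Furstenberg sets}

\begin{definition}
A set $K\subset\R^2$ is a \emph{Furstenberg $s$-set} if the directions of the lines $L$ with $\Hd(K\cap L)\ge s$ form a set of positive outer length.
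\end{definition}

Wolff \cite{Wo} proved that $\Hd K\ge\max\{\tfrac12+s,2s\}$ for such sets, and conjectured the bound $(1+3s)/2$. For $s=\tfrac12$, a small gain follows from the work of Katz--Tao \cite{KT} and Bourgain \cite{Bo1}. For packing dimension, gains were found by Orponen \cite{Or} for $s>\tfrac12$ and by Shmerkin \cite{Sh} for $s<\tfrac12$. Orponen and Shmerkin \cite{OS} then extended Orponen's bound to Hausdorff dimension, and this is the form in which we prove it.

\begin{thm}\label{t:furst}
For $\tfrac12<s<1$ there is $\epsilon=\epsilon(s)>0$ such that every Furstenberg $s$-set $K$ satisfies $\Pd K\ge\Hd K\ge 2s+\epsilon$.
\end{thm}

Wolff's conjecture has since been proved by Ren and Wang \cite{RW}. Their proof depends on the discretised form of Theorem \ref{t:furst}, so a short route to that estimate remains useful.

\subsection{Projections}

For $e\in S^1$, consider the projection $p\mapsto p\cdot e$. Kaufman \cite{Ka} showed that a Borel set $K$ with $\Hd K\ge s$ has projections of dimension less than $s$ in at most an $s$-dimensional set of directions. The second result of \cite{Or} improves on this for sets of positive length.

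\begin{thm}\label{t:proj}
For $\tfrac12<s<1$ there is $\epsilon=\epsilon(s)>0$ such that, if $K\subset\R^2$ and $\calH^1(K)>0$, then
\[
\Hd\{e\in S^1:\Pd(K\cdot e)\le s\}\le s-\epsilon .
\]
\end{thm}

Our proof does not require $K$ to be measurable.

\subsection{Outline of the paper}

Section \ref{s:red} deduces both theorems from an incidence bound, Theorem \ref{t:main}, which is a version of \cite[Theorem 1.3]{OS}. The incidence theorem of \cite{Or} follows as Corollary \ref{c:or}. Section \ref{s:inc} proves Theorem \ref{t:main}.

The existing proofs are built in layers. At the bottom is Bourgain's discretised projection theorem \cite{Bo2}, which was recently given a simpler proof by O'Regan, Shmerkin and Wang \cite{OSW}. Next comes Orponen's argument, streamlined in \cite[Appendix A]{OS}. It assumes that the points are regular at scale $\delta^{1/2}$, and extracts a quasi-product set by a long sequence of refinements. Finally, \cite{OS} adds an induction on scales and a multiscale decomposition. The proof below differs in three ways.
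\begin{itemize}
\item Regularity is not needed. It suffices to have two scales below which the points are at least $s$-dimensional, and two minimisations provide these (Lemma \ref{l:scales}). So there is no induction and no multiscale decomposition.
\item One first moment estimate (Lemma \ref{l:typical}) supplies every non-concentration property we use, and the lower bounds come from one simultaneous pruning. No quasi-product set is constructed.
\item The sum-product phenomenon enters only through Lemma \ref{l:field}, which is proved by solving one linear system.
\end{itemize}

Several ideas are borrowed. The plan of rescaling one thick tube and then contradicting Bourgain's theorem is Orponen's. Shmerkin \cite{Sh}, for a different range of parameters, applied that theorem directly to the thin tubes inside a thick one, as we do. Lemma \ref{l:count} combines the usual two-ends count with the mechanism behind the induction on scales of \cite{OS}, where scales are also adapted to the point set. Proposition \ref{p:proj} is a case of Bourgain's theorem in the formulation of He \cite{He}, and the use of three directions in its proof is Bourgain's. Approximate rings of dilations appear in \cite{BKT}. The use of Marstrand's theorem for Cartesian powers comes from Edgar and Miller \cite{EM} by way of \cite{OSW}, and we take the rescaling in Step 3 from \cite{OSW}. Where \cite{OSW} eliminates variables one at a time, Lemma \ref{l:field} uses the determinant trick familiar from Nakayama's lemma. We know of no earlier use of it for this purpose.

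\subsection{Some notation}

Scales such as $\delta,\rho,r$ are dyadic numbers in $(0,1]$ unless stated otherwise. An \emph{$r$-cube} (interval, square) is a half-open dyadic cube of side $r$, and $Q_r(p)$ is the $r$-square containing $p$. We write $|X|_r$ for the number of $r$-cubes meeting $X$, $|X|$ for cardinality, and $\calL$ for Lebesgue measure. A probability measure $\mu$ on $[0,1)^d$ is a \emph{$(\delta,\alpha,C)$-measure} if
\[
\mu(Q)\le Cr^\alpha\qquad\text{for all $r$-cubes $Q$ with }\delta\le r\le1 .
\]
The line $y=ax+b$ is identified with the point $(a,b)$. This defines $|\Lambda|_r$ for a set of lines $\Lambda$.

\section{Proofs of Theorems \ref{t:furst} and \ref{t:proj}}\label{s:red}

\subsection{The incidence theorem}

\begin{thm}\label{t:main}
Let $0<s<1$ and $s<t\le2$. There is $\epsilon=\epsilon(s,t)\in(0,s)$ such that the following holds for all small enough $\delta$. Let $\mu$ be a finitely supported $(\delta,t,\delta^{-\epsilon})$-measure on $[0,1)^2$. For each $p\in\spt\mu$, let $\sigma_p$ be a finitely supported $(\delta,s,\delta^{-\epsilon})$-measure on $[0,1)$. Let $\Lambda$ be the set of lines which pass through some $p\in\spt\mu$ with slope in $\spt\sigma_p$. Then $|\Lambda|_\delta\ge\delta^{-2s-\epsilon}$.
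\end{thm}

In \cite{Or}, a dyadic $\delta$-tube is the union of the lines in a $\delta$-square $[a,a+\delta)\times[b,b+\delta)\subset[0,1)^2$, and its slope is $a$.

\begin{cor}\label{c:or}
For $0<s<1$ there is $\epsilon>0$ such that the following holds for all small enough $\delta$. Let $P\subset B(0,1)$ be a set of at least $\delta^{-1+\epsilon}$ points, with at most $\delta^{-\epsilon}r/\delta$ points in each ball of radius $r\in[\delta,1]$. Let $\calT$ be a family of dyadic $\delta$-tubes. Assume that each $p\in P$ lies in all tubes of a family $\calT_p\subset\calT$ with $|\calT_p|\ge\delta^{-s+\epsilon}$, whose set of slopes has at most $\delta^{-\epsilon}(r/\delta)^s$ points in each ball of radius $r\in[\delta,1]$. Then $|\calT|\ge\delta^{-2s-\epsilon}$.
\end{cor}

The theorem in \cite{Or} also assumes a covering bound for $P$ at scale $\delta^{1/2}$, and its conclusion allows a second alternative at that scale. It is thus contained in Corollary \ref{c:or}.

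\begin{proof}
In each $T\in\calT_p$ choose a line through $p$. Only $O(1)$ tubes in $\calT_p$ have the same slope. Map the configuration into $[0,1)^2$ by $p\mapsto(p+(1,1))/2$, which preserves slopes. The uniform measures on the points and on the chosen slopes satisfy the hypotheses of Theorem \ref{t:main} with $t=1$ and constants $O(\delta^{-2\epsilon})$, and $|\Lambda|_\delta=O(|\calT|)$. So $\epsilon=\epsilon(s,1)/3$ works.
\end{proof}

\subsection{Discretisation}

For $X\subset[0,1)^d$ and $\alpha>0$, let $h^\alpha(X)$ be the infimum of $\sum_i r_i^\alpha$ over countable covers of $X$ by $r_i$-cubes. This content is countably subadditive, and has the same null sets as $\calH^\alpha$. The next facts are standard; (iii) is the discrete Frostman lemma of \cite{FO}.

\begin{lemma}\label{l:disc}
\begin{itemize}
\item[(i)] If $h^\alpha(X)>0$, and each point of $X$ lies in infinitely many of the sets $X_1,X_2,\ldots$, then $h^\alpha(X_j)\ge j^{-2}$ for infinitely many $j$.
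\item[(ii)] If $K\subset\R^2$ and $\Hd K<\beta$, there are sets $U_j$, each a union of at most $2^{j\beta}$ dyadic squares of side $2^{-j}$, such that each point of $K$ lies in infinitely many $U_j$.
\item[(iii)] If $h^\alpha(X)>0$, then for every $\delta$ some set of at most $\delta^{-\alpha}$ points of $X$ carries a $(\delta,\alpha,2/h^\alpha(X))$-measure.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, then $h^\alpha(X)\le\sum_{j\ge j_0}j^{-2}$ for all large $j_0$, which is absurd. For (ii), take for each $k\ge1$ a dyadic cover of $K$ with $\sum r_i^\beta\le2^{-k}$, and sort all these squares by size.

For (iii), let $P\subset X$ be maximal subject to $|P\cap Q|\le(r/\delta)^\alpha$ for all $r$-cubes $Q$ with $r\ge\delta$. Every point of $X$ lies in such a cube with $(r/\delta)^\alpha<|P\cap Q|+1\le2|P\cap Q|$. The maximal cubes with this property are disjoint and cover $X$, so $h^\alpha(X)\le2\delta^\alpha|P|$. Take the uniform measure on $P$.
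\end{proof}

\begin{proof}[Proof of Theorem \ref{t:furst}]
Let $\epsilon=\epsilon(s,1)$ and $\alpha=s-\epsilon/2$, and suppose that $\Hd K<\beta<2s+\epsilon$. For $p=(a,b)\in[0,1)^2$, put
\[
X_p=\{x\in[0,1):(x,b-ax)\in K\}.
\]
By countable subadditivity, after rotating and translating $K$, the set $F=\{p:h^\alpha(X_p)>0\}$ projects to a set of positive outer length on the $a$-axis. Hence $h^1(F)>0$.

Take $U_j$ from Lemma \ref{l:disc}(ii), and set
\[
X_{p,j}=\{x\in X_p:(x,b-ax)\in U_j\},\qquad F_j=\{p\in F:h^\alpha(X_{p,j})\ge j^{-2}\}.
\]
Two applications of (i) give arbitrarily large $j$ with $h^1(F_j)\ge j^{-2}$. Let $\delta=2^{-j}$. By (iii), there are finitely supported measures $\mu$ on $F_j$ and $\sigma_p$ on $X_{p,j}$ as in Theorem \ref{t:main}, with $t=1$; here we use $2j^2\delta^{-\epsilon/2}\le\delta^{-\epsilon}$. The line through $p=(a,b)$ with slope $x\in X_{p,j}$ has parameters $(x,b-ax)\in U_j$. Hence $|\Lambda|_\delta\le\delta^{-\beta}$, contrary to Theorem \ref{t:main}.
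\end{proof}

\begin{proof}[Proof of Theorem \ref{t:proj}]
Let $\eta=\epsilon(s,1)/10$, and suppose that the exceptional set has dimension greater than $s-\eta$. Write $\Pi_a(x,y)=y-ax$. After rotating $K$, the set $\Theta=\{a\in[0,1):\Pd\Pi_a(K)\le s\}$ has $h^{s-\eta}(\Theta)>0$. Passing to a translated piece of $K$, we may assume that $K\subset[0,1)^2$ and $t:=\Hd K\ge1$.

For each $a\in\Theta$, the definition of packing dimension gives $K_a\subset K$ such that $h^{t-\eta}(K_a)>0$ and $\Pi_a(K_a)$ has upper Minkowski dimension less than $s+\eta$. Take $U_j$ from Lemma \ref{l:disc}(ii) with $\beta=t+\eta$. Let $\Theta_j$ consist of those $a\in\Theta$ with
\[
h^{t-\eta}(K_a\cap U_j)\ge j^{-2}\quad\text{and}\quad|\Pi_a(K_a)|_{2^{-j}}\le2^{j(s+\eta)}.
\]
Two applications of (i) give arbitrarily large $j$ with $h^{s-\eta}(\Theta_j)\ge j^{-2}$. Let $\delta=2^{-j}$. By (iii), there is a $(\delta,s,\delta^{-2\eta})$-measure $\nu$ on at most $\delta^{-s}$ points of $\Theta_j$. For each of these points $a$, there is a $(\delta,t,\delta^{-2\eta})$-measure $\mu_a$ on $K_a\cap U_j$. Move the mass of $\mu_a$ in each $\delta$-square to its lower left corner, and put
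\[
\mu=\sum_a\nu(a)\mu_a,\qquad\sigma_p(a)=\nu(a)\mu_a(p)/\mu(p).
\]
There are at most $\delta^{-t-\eta}$ corners, so those with $\mu(p)\ge\delta^{t+\eta}/2$ carry at least half of $\mu$. For these $p$ we have $\sigma_p\le2\delta^{-3\eta}\nu$. Thus Theorem \ref{t:main} applies, with exponents $s$ and $1$, to the normalised restriction of $\mu$ to these corners. But every line in $\Lambda$ has slope $a\in\spt\nu$ and intercept within $\delta$ of $\Pi_a(K_a)$. Hence $|\Lambda|_\delta\le3\delta^{-2s-\eta}$, a contradiction.
\end{proof}

\section{An incidence bound for points and lines}\label{s:inc}

\subsection{The counter assumption}

We now prove Theorem \ref{t:main}. Assume that
\begin{equation}\label{e:counter}
|\Lambda|_\delta\le\delta^{-2s-\epsilon}.
\end{equation}
The notation $A\lessapprox B$ means $A\le\delta^{-C\epsilon}B$, where $C$ depends only on $s,t$, and $A\approx B$ means $A\lessapprox B\lessapprox A$. We take $\epsilon$ small in terms of $s,t$, and then $\delta$ so small that constants and powers of $\log(1/\delta)$ are $\lessapprox1$.

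An \emph{incidence} is a pair $(p,\ell)$, where $p\in\spt\mu$ and $\ell$ is a line through $p$ with slope $a\in\spt\sigma_p$. Giving it the weight $\mu(p)\sigma_p(a)$ defines a probability measure $\omega$. An \emph{$r$-tube} is an $r$-square $T\subset[0,1)\times\R$, regarded as a set of lines. Let $T^*$ be the union of the $r$-squares in $[0,1)^2$ which meet a line of $T$. For a set $I$ of incidences, write
\[
I(Q,T)=\{(p,\ell)\in I:p\in Q,\ \ell\in T\}.
\]
We abbreviate this to $I(p,T)$ if $Q=\{p\}$, and to $I(T)$ if $Q=[0,1)^2$.

Each point of $T^*$ is within vertical distance $4r$ of each line of $T$. So if $p,q\in T^*$ and $|p-q|\ge16r$, all slopes in $T$ are within $32r/|p-q|$ of the slope of the segment $pq$. This has two consequences, for $r\ge\delta$ and fixed $p,q$. First, if $T$ is the $r$-tube containing the line through $p$ with a $\sigma_p$-random slope, then
\begin{equation}\label{e:prob}
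\mathbb{P}(q\in T^*)\lessapprox\Big(\frac{r}{\max\{|p-q|,r\}}\Big)^s .
\end{equation}
Second, for $p\ne q$,
\begin{equation}\label{e:two}
\text{only $O(1/|p-q|)$ of all $r$-tubes $T$ have $p,q\in T^*$.}
\end{equation}

\subsection{Finding two scales}

\begin{lemma}\label{l:scales}
Let $\gamma=(t-s)^2/100$. There are scales $\delta\le w<W\le1$ and a set $P\subset\spt\mu$ with $\mu(P)\gtrapprox1$, such that $\Delta:=w/W$ satisfies $W\le\Delta\le\delta^\gamma$, and
\begin{equation}\label{e:record}
\mu(Q_\rho(p))\le(\rho/r)^s\mu(Q_r(p)),\qquad p\in P,\quad r\in\{w,W\},\quad\delta\le\rho\le r .
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=2^{-n}$ and $\tau=(t-s)/2$. Put $j_0=\lfloor\tau n/8\rfloor$ and $m=\lfloor\tau j_0/3\rfloor$. We may assume that $\epsilon n\le\gamma n\le m$. For $p\in\spt\mu$ and $0\le i\le n$, let $g(i)=-\log_2\mu(Q_{2^{-i}}(p))$. Then $g(0)=0$ and $g(i)\ge ti-\epsilon n$.

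For fixed $i<i'$, the inequality
\begin{equation}\label{e:lip}
g(i')\le g(i)+2(i'-i)+\epsilon n
\end{equation}
fails on a set of $\mu$-measure at most $\delta^\epsilon$, because a $2^{-i}$-square contains $4^{i'-i}$ squares of side $2^{-i'}$. So \eqref{e:lip} holds for all $i<i'$ on a set of measure at least $1-n^2\delta^\epsilon\ge\frac12$. Fix $p$ in this set.

Let $j$ minimise $g(i)-(s+\tau)i$ over $j_0\le i\le n$. Then $\tau j-\epsilon n\le g(j_0)\le2j_0+\epsilon n$, so $j\le4j_0/\tau\le n/2$. Next, let $k$ minimise $g(i)-si$ over $j+m\le i\le n$. By the two minimality properties and \eqref{e:lip},
\[
\tau(k-j)\le g(k)-g(j)-s(k-j)\le g(j+m)-g(j)\le3m\le\tau j .
\]
Thus $m\le k-j\le j$, so $W=2^{-j}$ and $w=2^{-k}$ satisfy $W\le\Delta\le\delta^\gamma$. Minimality also gives \eqref{e:record} at $p$. Finally, one pair $(j,k)$ serves a set of points of measure at least $1/(2n^2)$.
\end{proof}

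\subsection{Typical incidences}

\begin{lemma}\label{l:typical}
There is a set $I$ of incidences, with points in $P$ and $\omega(I)\gtrapprox1$, which has the following property. Let $\delta\le\rho\le r\le1$, let $Q$ be an $r$-square, and let $T$ be a $\rho$-tube with $I(Q,T)\ne\emptyset$. Then
\begin{itemize}
\item[(a)] $\mu(Q\cap T^*)\lessapprox\rho^sr^{t-s}$,
\item[(b)] $\mu(P\cap Q\cap T^*)\lessapprox(\rho/r)^s\mu(Q)$, if $r\in\{w,W\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $p\in P$ and $\rho\le r$. Let $Q=Q_r(p)$, and let $T$ be the $\rho$-tube of a $\sigma_p$-random line through $p$. For dyadic $u\in[\rho,r]$, the points $q\in Q$ with $\max\{|p-q|,\rho\}\in[u,2u)$ lie in $O(1)$ $u$-squares inside $Q$. So they have measure $\lessapprox u^t$. If $r\in\{w,W\}$, those among them in $P$ have measure $O((u/r)^s\mu(Q))$, by \eqref{e:record}. By \eqref{e:prob}, the expectations of the left sides of (a) and (b) are therefore, respectively,
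\[
\lessapprox\sum_u\Big(\frac\rho u\Big)^su^t\lessapprox\rho^sr^{t-s}
\quad\text{and}\quad
\lessapprox\sum_u\Big(\frac\rho u\Big)^s\Big(\frac ur\Big)^s\mu(Q)\lessapprox\Big(\frac\rho r\Big)^s\mu(Q).
\]
There are $O(\log^2(1/\delta))$ pairs $(\rho,r)$. By Markov's inequality, (a) and (b) hold for all of them at once with probability at least $\frac12$. Let $I$ consist of the incidences for which this happens. Then $\omega(I)\ge\mu(P)/2$.
\end{proof}

For a $\rho$-tube $T$, the hypothesis on $\sigma_p$ gives
\begin{equation}\label{e:point}
\omega(I(p,T))\lessapprox\rho^s\mu(p).
\end{equation}
Sum this over $p\in P\cap Q\cap T^*$. By (b),
\begin{equation}\label{e:square}
\omega(I(Q,T))\lessapprox\rho^{2s}r^{-s}\mu(Q)\qquad\text{for $r$-squares $Q$, if }r\in\{w,W\},\ r\ge\rho .
\end{equation}
If $J$ is an $r$-interval with $\rho\le r\le1$, then the part of $T^*$ above $J$ meets $O(1)$ $r$-squares. So (a) gives
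\begin{equation}\label{e:strip}
\omega(I(J\times\R,T))\lessapprox\rho^{2s}r^{t-s},\qquad\text{and in particular}\quad\omega(I(T))\lessapprox\rho^{2s}.
\end{equation}
All these bounds persist when $I$ is replaced by a subset.

\subsection{Counting tubes at the two scales}

Remove from $I$ all the sets $I(T)$, with $T$ a $\delta$-tube, of weight less than $\omega(I)/(2|\Lambda|_\delta)$. At least half of the weight remains, and we keep the name $I$. By \eqref{e:counter}, now $\omega(I(T))\gtrapprox\delta^{2s}$ for every $\delta$-tube $T$ with $I(T)\ne\emptyset$. The counter assumption then passes to the scales $w$ and $W$.

\begin{lemma}\label{l:count}
For $r\in\{w,W\}$, there are $\lessapprox r^{-2s}$ $r$-tubes $\bT$ with $I(\bT)\ne\emptyset$.
\end{lemma}

\begin{proof}
Given such a tube $\bT$, pick a $\delta$-tube $T\subset\bT$ with $I(T)\ne\emptyset$. Since $t>s$, \eqref{e:strip} gives a number $u\approx1$, independent of $T$, such that at most half of the weight of $I(T)$ lies above any interval of length $2u$. Call two $r$-squares \emph{distant} if they contain points at distance at least $u$ from each other. Summing over distant pairs $Q,Q'\subset\bT^*$ and using \eqref{e:square}, we get
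\[
\delta^{4s}\lessapprox\tfrac12\omega(I(T))^2\le\sum_{Q,Q'}\omega(I(Q,T))\,\omega(I(Q',T))\lessapprox\delta^{4s}r^{-2s}\sum_{Q,Q'}\mu(Q)\mu(Q').
\]
So the last sum is $\gtrapprox r^{2s}$. By \eqref{e:two}, a distant pair lies in $\lessapprox1$ of the sets $\bT^*$. Since $\mu$ is a probability measure, summing over $\bT$ proves the lemma.
\end{proof}

\subsection{One thick tube, and the conclusion of the proof}

From now on, $T$ denotes a $w$-tube, $\bT$ a $W$-tube, and $Q$ a $W$-square. We claim that there is a non-empty set $I'\subset I$ such that
\begin{equation}\label{e:lower}
\omega(I'(T))\gtrapprox w^{2s},\qquad\omega(I'(p,\bT))\gtrapprox W^s\mu(p),\qquad\omega(I'(Q,\bT))\gtrapprox W^s\mu(Q),
\end{equation}
whenever the set on the left is non-empty.

To see this, assign to the non-empty sets $I(T)$, $I(p,\bT)$ and $I(Q,\bT)$ the thresholds $\theta w^{2s}$, $\theta W^s\mu(p)$ and $\theta W^s\mu(Q)$. By Lemma \ref{l:count}, and Lemma \ref{l:typical}(a) with $r=1$, the thresholds add up to at most
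\[
\theta\sum_Tw^{2s}+2\theta\sum_{\bT}W^s\mu(\bT^*)\lessapprox\theta .
\]
Choose $\theta\approx1$ so that this total is less than $\omega(I)$. As long as one of the sets has positive remaining weight below its threshold, delete it. No set is deleted twice, so the process stops at a non-empty set $I'$, which satisfies \eqref{e:lower}.

Fix any $\bT$ with $I'(\bT)\ne\emptyset$, and rescale this square of parameters to $[0,1)^2$. The tubes $T\subset\bT$ with $I'(T)\ne\emptyset$ become $\Delta$-squares. We identify them with their lower left corners, and obtain a set $E\subset\Delta\Z^2\cap[0,1)^2$. Write $\pi_x(a,b)=ax+b$. We make three observations.

\emph{The set $E$ is small and not concentrated.} An $r$-square with $r\ge\Delta$ corresponds to an $rW$-tube, which carries weight $\lessapprox(rW)^{2s}$ by \eqref{e:strip}. By \eqref{e:lower}, it contains $\lessapprox r^{2s}\Delta^{-2s}$ points of $E$. In particular, $|E|\lessapprox\Delta^{-2s}$.

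\emph{Large subsets of $E$ have small projections.} Let $I'(Q,\bT)\ne\emptyset$, and let $E_Q$ consist of the tubes $T\in E$ with $I'(Q,T)\ne\emptyset$. By \eqref{e:lower} and \eqref{e:square},
\[
|E_Q|\gtrapprox\frac{W^s\mu(Q)}{w^{2s}W^{-s}\mu(Q)}=\Delta^{-2s}.
\]
Since $W\le\Delta$, the square $Q$ lies above a single $\Delta$-interval $J$. Fix $x\in J$ and $z\in E_Q$. The tube $z$ contains a line through some $p=(x_p,y_p)\in Q$ with $I'(p,\bT)\ne\emptyset$. By \eqref{e:lower} and \eqref{e:point}, there are $\gtrapprox(W/w)^s=\Delta^{-s}$ tubes $z'\in E$ containing a line through $p$. Before rescaling, the corner $(a,b)$ of any such tube satisfies $0\le y_p-ax_p-b<2w$. Hence $|\pi_{x_p}(z-z')|\le2\Delta$, and $|\pi_x(z-z')|\le3\Delta$. So each value in $\pi_x(E_Q)$ is attained, up to $3\Delta$, by $\gtrapprox\Delta^{-s}$ points of $E$. It follows that
\[
|\pi_x(E_Q)|_\Delta\lessapprox\Delta^s|E|\lessapprox\Delta^{-s},\qquad x\in J .
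\]

\emph{There are many such projections.} Fix $T\in E$, and let $\nu$ be the distribution of $x_p$ under the normalised restriction of $\omega$ to $I'(T)$. By \eqref{e:strip} and \eqref{e:lower}, $\nu(J)\lessapprox r^{t-s}$ for all $r$-intervals $J$ with $r\ge\Delta$. Every $\Delta$-interval with $\nu(J)>0$ lies below a square $Q$ as in the previous paragraph.

Since $\Delta\le\delta^\gamma$, all the implicit factors are at most $\Delta^{-C\epsilon/\gamma}$. For small $\epsilon$, the three observations contradict the next proposition, with $\kappa=\min\{s,t-s\}$. This proves Theorem \ref{t:main}.

\subsection{A projection theorem}

\begin{proposition}\label{p:proj}
Given $0<s<1$ and $0<\kappa\le1$, there is $\eta>0$ such that, for all small enough $\Delta$, the following conditions cannot hold together.
\begin{itemize}
\item[(E1)] The set $E\subset\Delta\Z^2\cap[0,1)^2$ has at most $r^\kappa\Delta^{-2s-\eta}$ points in each $r$-square, for $\Delta\le r\le1$.
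\item[(E2)] The measure $\nu$ on $[0,1)$ is a $(\Delta,\kappa,\Delta^{-\eta})$-measure.
\item[(E3)] For each $\Delta$-interval $J$ with $\nu(J)>0$, there is $E_J\subset E$ with $|E_J|\ge\Delta^{-2s+\eta}$ and $|\pi_x(E_J)|_\Delta\le\Delta^{-s-\eta}$ for all $x\in J$.
\end{itemize}
\end{proposition}

We quote two standard results, which are also used in \cite{Or}. For the first, see \cite[p.~196]{Bo2} or \cite[Theorem 2.29 and Exercise 6.4.10]{TV}. For the second, see \cite[\S6.5]{TV}.

\begin{thm}[Balog--Szemer\'edi--Gowers]\label{t:bsg}
Let $A,B\subset\R$ have at most $M$ elements each, and let $K\ge2$. Suppose that $G\subset A\times B$ satisfies $|G|\ge M^2/K$ and $|\{a+b:(a,b)\in G\}|\le KM$. Then there are $A'\subset A$ and $B'\subset B$ with $|A'+B'|\le K^CM$ and $|G\cap(A'\times B')|\ge K^{-C}M^2$, where $C$ is an absolute constant.
\end{thm}

\begin{thm}[Pl\"unnecke--Ruzsa]\label{t:pr}
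If $A,B\subset\R$ are finite and non-empty, and $|A+B|\le K|B|$, then $|A+A+A-A-A|\le K^5|B|$.
\end{thm}

We also use Ruzsa's covering argument: if $X,Y\subset\R$ are compact and $\calL(Y)>0$, then
\begin{equation}\label{e:cover}
\text{$X$ is covered by at most $\calL(X+Y)/\calL(Y)$ translates of $Y-Y$.}
\end{equation}
Indeed, if $F\subset X$ is maximal such that the sets $x+Y$, $x\in F$, are disjoint, then $X\subset F+Y-Y$.

The next lemma is a simple form of Marstrand's theorem \cite{Ma}.

\begin{lemma}\label{l:mar}
Let $\lambda$ be a probability measure on a compact set $S\subset\R^n$. Suppose that $\lambda$ gives mass at most $(Lu)^2$ to every axis-parallel cube of any side $u>0$. Then $\calL(v\cdot S)\ge1/(8L)$ for some $v\in[0,1]^n$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $1/|v\cdot S|_r\le(\lambda\times\lambda)\{(z,z'):|v\cdot(z-z')|\le r\}$. For fixed $z\ne z'$, the last inequality holds for a set of $v\in[0,1]^n$ of measure at most $2r/\|z-z'\|_\infty$. Hence
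\[
\int_{[0,1]^n}\frac{dv}{r|v\cdot S|_r}\le2\iint\frac{d\lambda(z)\,d\lambda(z')}{\|z-z'\|_\infty}\le2\int_0^\infty\min\{1,(2Lu)^2\}\frac{du}{u^2}=8L .
\]
As $r\to0$, the numbers $r|v\cdot S|_r$ decrease to $\calL(v\cdot S)$. Now apply monotone convergence.
\end{proof}

\begin{lemma}\label{l:field}
Let $\alpha>0$. Suppose that a compact set $Z\subset[0,1]$ carries a probability measure $\lambda$ with $\lambda(J)\le\calL(J)^\alpha$ for all intervals $J$. Then every $\xi\in[0,1]$ is given by a formula of length $O_\alpha(1)$ in $1$ and elements of $Z$, which uses only addition, subtraction, multiplication, and division by numbers of modulus at least $1$.
\end{lemma}

\begin{proof}
Say that a number is \emph{reachable} if it is given by such a formula. Let $n=\lceil2/\alpha\rceil$ and $K=8(n+1)$. Lemma \ref{l:mar}, applied to $\lambda^n$ with $L=1$, gives $v\in[0,1]^n$ such that $S=v\cdot Z^n$ has measure at least $\frac18$.

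Let $\xi\in[0,1]$. The sets $S+i\xi/K$, $i=0,\ldots,K$, lie in $[0,n+1]$, and their measures add up to more than $n+1$. Two of them meet, so $k\xi/K\in S-S$ for some integer $1\le k\le K$. Therefore
\begin{equation}\label{e:span}
\xi=d_1v_1+\dots+d_nv_n,\qquad d_j\in\tfrac Kk(Z-Z).
\end{equation}
The coefficients $d_j$ are reachable, and $|d_j|\le K$. It remains to show that the numbers $v_j$ are reachable.

Let $M=nK+1$, and apply \eqref{e:span} to the fractional part of each $Mv_i$. This gives
\[
Mv=y+Dv,
\]
where $y\in\{0,\ldots,M\}^n$, and $D$ is an $n\times n$ matrix with reachable entries of modulus at most $K$. The eigenvalues of $D$ have modulus at most $nK$, so $|\det(M\,\mathrm{Id}-D)|\ge1$. By Cramer's rule, the coordinates of $v=(M\,\mathrm{Id}-D)^{-1}y$ are reachable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:proj}]
Assume (E1)--(E3). In this proof, $\lessapprox$ hides factors $\Delta^{-C\eta}$ with $C=C(s,\kappa)$. Spread the mass of $\nu$ uniformly over each $\Delta$-interval, so that $\nu(J)\lessapprox\calL(J)^\kappa$ for all intervals $J$. For $x$ in a $\Delta$-interval $J$ of positive mass, write $E_x=E_J$.

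We shall find a set $H$ of length $\approx\Delta^{1-s}$ which is almost invariant under many dilations. By Lemma \ref{l:field}, it is then almost invariant under all dilations in $[0,1]$, and Lemma \ref{l:mar} shows that this is impossible.

\medskip
\emph{Step 1: three projections give a product set.} Let $m(z)=\nu\{x:z\in E_x\}$ and $E'=\{z\in E:m(z)\ge\Delta^{2\eta}/2\}$. Since $\sum_zm(z)\ge\Delta^{-2s+\eta}$ and $|E|\le\Delta^{-2s-\eta}$, we have $|E'|\gtrapprox\Delta^{-2s}$. Hence
\[
\iiint|E'\cap E_{x_1}\cap E_{x_2}\cap E_{x_3}|\,d\nu(x_1)\,d\nu(x_2)\,d\nu(x_3)=\sum_{z\in E'}m(z)^3\gtrapprox\Delta^{-2s}.
\]
Triples with two points within $u$ of each other contribute $\lessapprox u^\kappa\Delta^{-2s}$. So we can fix $x_1,x_2,x_3$, at mutual distances $\approx1$, such that $G_0=E'\cap E_{x_1}\cap E_{x_2}\cap E_{x_3}$ has $\gtrapprox\Delta^{-2s}$ points. Put
\[
f_1=\frac{x_3-x_2}{x_1-x_2}\,\pi_{x_1},\qquad f_2=\frac{x_3-x_1}{x_2-x_1}\,\pi_{x_2}.
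\]
The linear map $(f_1,f_2)$ and its inverse have norms $\lessapprox1$. Since $\pi_x$ is affine in $x$,
\begin{equation}\label{e:lagrange}
\pi_x=\frac{x-x_2}{x_3-x_2}\,\big(f_1+c(x)f_2\big),\qquad\text{where }c(x)=\frac{(x-x_1)(x_3-x_2)}{(x-x_2)(x_3-x_1)} .
\end{equation}
In particular, $\pi_{x_3}=f_1+f_2$.

Let $\Phi(z)$ be $(f_1(z),f_2(z))$ rounded down to $\Delta\Z^2$. Each fibre of $\Phi$ contains $\lessapprox1$ points of $E$, so $|\Phi(G_0)|\gtrapprox\Delta^{-2s}$. By (E3), each of the two coordinates, and their sum, takes $\lessapprox\Delta^{-s}$ values on $\Phi(G_0)$. Theorem \ref{t:bsg} gives $A',B'\subset\Delta\Z$ and $G\subset G_0$ with
\[
\Phi(G)\subset A'\times B',\qquad|G|\gtrapprox\Delta^{-2s},\qquad|A'|\approx|B'|\approx|A'+B'|\approx\Delta^{-s}.
\]
Set $A=A'+[0,\Delta]$, $B=B'+[0,\Delta]$ and $H=A-A$. By Theorem \ref{t:pr}, $\calL(H+H+A)\lessapprox\calL(A)\approx\Delta^{1-s}$. So $\calL(H)\approx\Delta^{1-s}$. By \eqref{e:cover} with $Y=A$, each of $A$, $B$ and $H+H$ is covered by $K\lessapprox1$ translates of $H$.

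For $c\in\R$, let $N(c)$ be the least number of translates of $H$ needed to cover $cH$. Then $N(1)=1$, and
\begin{equation}\label{e:ring}
\begin{gathered}
N(c\pm c')\le KN(c)N(c'),\qquad N(cc')\le N(c)N(c'),\\
N(1/c)\le K^2N(c)/|c|\quad(c\ne0).
\end{gathered}
\end{equation}
The first two inequalities follow directly from the definitions and $H=-H$. For the third, note that $\calL(H+cH)\le KN(c)\calL(cH)/|c|$. By \eqref{e:cover}, $H$ is covered by $KN(c)/|c|$ translates of $c(H+H)$, each of which is covered by $K$ translates of $cH$. Now divide by $c$.

\medskip
\emph{Step 2: many dilations almost preserve $H$.} Since $G\subset E'$, we have $\int|G\cap E_x|\,d\nu(x)=\sum_{z\in G}m(z)\gtrapprox\Delta^{-2s}$. So there is a compact set $X$ with $\nu(X)\gtrapprox1$ on which
\[
|G\cap E_x|\gtrapprox\Delta^{-2s}\quad\text{and}\quad|x-x_2|\gtrapprox1 .
\]
We claim that $N(c)\lessapprox1$ for $c=c(x)$, $x\in X$.

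The set $\Phi(G\cap E_x)+[0,\Delta]^2\subset A\times B$ has area $\gtrapprox\Delta^{2-2s}$. By \eqref{e:lagrange} and (E3), its image under $(a,b)\mapsto a+cb$ has length $\lessapprox\Delta^{1-s}$. By Fubini's theorem, there is $y\in\R$ such that
\[
Y=\{b\in B:y-cb\in A\}
\]
has $\calL(Y)\gtrapprox\Delta^{1-s}$. Since $\calL(H+Y)\le\calL(H+B)\lessapprox\Delta^{1-s}$, \eqref{e:cover} shows that $H$ is covered by $\lessapprox1$ translates of $Y-Y$. As $c(Y-Y)\subset A-A=H$, the claim follows.

\medskip
\emph{Step 3: all dilations almost preserve $H$.} On $X$ we have $|c(x)|\lessapprox1$ and $|c(x)-c(x')|\gtrapprox|x-x'|$. So the image $\nu'$ of $\nu|_X$ under $x\mapsto c(x)$ satisfies $\nu'(J)\lessapprox\calL(J)^\kappa$ for all intervals $J$.

Choose $J_0=[c_0,c_1]$ maximising $\nu'(J)/\calL(J)^{\kappa/2}$. A maximiser exists, since $\nu'$ has compact support and the ratio is continuous and tends to zero with $\calL(J)$. By maximality, $c_0,c_1\in\spt\nu'\subset c(X)$. The maximum is $\gtrapprox1$ and also $\lessapprox\calL(J_0)^{\kappa/2}$, so $c_1-c_0\gtrapprox1$. By Step 2 and \eqref{e:ring}, it follows that $N\lessapprox1$ on the compact set
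\[
Z=\Big\{\frac{c-c_0}{c_1-c_0}:c\in c(X)\cap J_0\Big\}\subset[0,1].
\]
By maximality again, the normalised image of $\nu'|_{J_0}$ on $Z$ satisfies the hypothesis of Lemma \ref{l:field} with $\alpha=\kappa/2$. The length of the formulas there depends only on $\kappa$, so \eqref{e:ring} yields
\begin{equation}\label{e:all}
N(\xi)\lessapprox1\qquad\text{uniformly for }\xi\in[0,1].
\end{equation}

\medskip
\emph{Step 4: the contradiction.} Let $\lambda$ be normalised area on $\Phi(G)+[0,\Delta]^2\subset A\times B$. By (E1), $\lambda$ gives mass $\lessapprox u^\kappa$ to every square of side $u\ge\Delta$. The same holds for $u<\Delta$, since $\lambda$ is uniform on $\Delta$-squares. Let $n=\lceil2/\kappa\rceil$. Lemma \ref{l:mar} applies to $\lambda^n$ with $L\lessapprox1$, and gives $\xi_1,\ldots,\xi_{2n}\in[0,1]$ with
\[
\calL(\xi_1A+\xi_2B+\dots+\xi_{2n-1}A+\xi_{2n}B)\gtrapprox1 .
\]
By \eqref{e:all}, each summand is covered by $\lessapprox1$ translates of $H$, and hence so is the whole sum. Thus $1\lessapprox\calL(H)\lessapprox\Delta^{1-s}$. Since $s<1$, this is false when $\eta$ is small enough in terms of $s$ and $\kappa$.
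\end{proof}

\end{document}
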